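\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\One}{\mathds{1}}
\newcommand{\rM}{\mathsf{M}}
\newcommand{\rR}{\mathsf{R}}
\newcommand{\rI}{\mathsf{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title[Quantum algorithms and Linial's coloring bound]{Distributed Quantum
Algorithms Cannot Beat Linial's Coloring Bound in One Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

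\begin{abstract}
We prove that a one-round distributed quantum algorithm that colors $n$-node
graphs of maximum degree $\Delta$ with high probability needs
$\Delta\cdot\min\{\Delta,\log n\}/\operatorname{polylog}\Delta$ colors. The
nodes may have unique identifiers, communicate in both directions, and use any
number of qubits. For $n\le\Delta^{\Delta}$, a simple classical algorithm
matches the bound up to the polylogarithmic factor. For larger $n$, the bound
is nearly Linial's $\Delta^2$. No bound superlinear in $\Delta$ was known.

Flin, Li and Suomela recently showed that quantum communication removes the
dependence on $n$ from distributed coloring, and asked about the dependence on
$\Delta$. Our result shows that in one round the quadratic dependence survives.
The proof builds an adversarial neighborhood that measures some messages of a
node and steers others, and it never refers to the dimension of a register.

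We do not obtain a lower bound for two or more rounds, but we identify an
obstacle. If local operations need only be injective rather than isometric,
then two rounds suffice for $(\Delta+1)$-coloring with no error.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives the first lower bound on the number of colors used by
distributed quantum algorithms that is superlinear in the maximum degree. It
applies to every one-round algorithm in the standard quantum-LOCAL model, and
for a wide range of parameters it is tight up to a polylogarithmic factor.

\subsection{Quantum Advantage for Coloring Graphs of Large Degree}

In the LOCAL model \cite{Lin92}, the nodes of a graph have unique identifiers,
exchange messages of any size in synchronous rounds, and then announce their
outputs. In quantum-LOCAL \cite{GKM09}, the messages and the local memories are
quantum. An algorithm is correct \emph{with high probability} (w.h.p.) if it
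fails with probability at most $1/n$.

Coiteux-Roy, Flin, de Gois, Renou, Suomela and Veeren \cite{CFG+26} proved that
anonymous nodes with finitely many qubits cannot color cycles quickly with
probability $1$. They asked for a version with identifiers and small error.
For cycles there is none: Flin, Li and Suomela \cite{FLS26} found a one-round
quantum algorithm that colors directed cycles w.h.p.\ with $2\cdot10^4$ colors.
Their work settles the dependence on $n$ in graphs of bounded degree, and they
single out the dependence on the maximum degree $\Delta$ as wide open. In
particular, they ask whether $(\Delta+1)$-coloring is possible in
$o(\sqrt\Delta)$ quantum rounds; see \cite{FK26} for the classical bound
$O(\sqrt\Delta+\log^*n)$.

The classical theory of this dependence starts with one round. Linial
\cite{Lin92} showed that one round turns an $m$-coloring into an
$O(\Delta^2\log m)$-coloring, and that $O(\log^*m)$ rounds give $O(\Delta^2)$
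colors. Following Szegedy and Vishwanathan \cite{SV93}, Kuhn and Wattenhofer
\cite{KW06} proved that, for large $m$, one round needs
$\Omega(\Delta^2/\log^2\Delta+\log\log m)$ colors. Hefetz, Kuhn, Maus and
Steger \cite{HKMS16} improved the first term to $\Omega(\Delta^2)$.

By \cite{FLS26}, the second term of this lower bound is false for quantum
algorithms on cycles. We ask whether the first term is false as well.

\subsection{Barrier: Messages That Cannot Be Fixed}

The classical proofs fix the identifier and random bits of one node. They list
the few colors that this node can still take, and add a neighbor that blocks
each of them. A quantum node has no random bits to fix. Its messages are
entangled with its memory, and the events ``color $a$ is still possible'' need
not commute for different $a$. The algorithm of \cite{FLS26} exploits exactly
this.

Known quantum lower bounds do not get around the problem. Those based on
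causality \cite{LR22,CdG+24,FMZ26} concern at most $\Delta+1$ colors. The
argument of \cite{CFG+26} needs amplitudes that vanish exactly, and any error
bound derived from it depends on the dimension. The closest earlier result is
due to Gur and Li \cite{GL26}. It is independent of the dimension, and it rules
out $4$-coloring directed cycles w.h.p.\ in one round when messages travel in
one direction.

\subsection{Our Contribution}

We show that the quadratic term survives, up to a polylogarithmic factor.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all
$n>\Delta\ge2$. Every one-round quantum-LOCAL algorithm that properly
$q$-colors $n$-node graphs of maximum degree $\Delta$ w.h.p.\ has
\[
q\;\ge\;c\cdot\min\Bigl\{\frac{\Delta^2}{\ln^3\Delta},\;
\frac{\Delta\ln n}{\ln^4\Delta}\Bigr\}.
\]
This holds even if the nodes receive a proper $\Delta^4$-coloring as input, in
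addition to their identifiers.
\end{theorem}

\noindent
Whenever the bound exceeds $\Delta$, the hard instances are trees. The two
terms can be compared with known algorithms.
\begin{enumerate}
\item In a well-known classical algorithm, each node claims each color with
probability $1/(\Delta+1)$, and takes a color that it claims and no neighbor
claims. A node fails with probability at most $\exp(-q/(e(\Delta+1)))$, so
$O(\Delta\log n)$ colors suffice. For $n\le\Delta^\Delta$, no one-round quantum
algorithm improves on this by more than a factor $O(\log^4\Delta)$.
\item Splitting the edges into paths and cycles, coloring those by
\cite{FLS26}, and applying a few steps of Linial's reduction gives
$O(\Delta^2)$ colors in $O(1)$ quantum rounds. For large $n$, no quantum round
that starts from an arbitrary $\Delta^4$-coloring gets far below this.
\end{enumerate}
Table~\ref{tab} summarizes the situation.

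Theorem~\ref{thm:main} is about one round only, and it leaves the question of
\cite{FLS26} on $(\Delta+1)$-coloring open. Our second result shows what a
proof for more rounds has to use. Call an algorithm \emph{injective} if it has
the form of a quantum algorithm, except that its local operations are arbitrary
injective linear maps. Its final state vector is then nonzero. We call it
\emph{correct} if every output with nonzero amplitude is valid.

\begin{theorem}\label{thm:injective}
Given unique identifiers, there is a correct two-round injective algorithm for
$(\Delta+1)$-coloring.
\end{theorem}

So an argument that uses only injectivity and the vanishing of amplitudes, in
the style of \cite{CFG+26}, cannot exclude two rounds once there are
identifiers. It must use that local operations preserve norms.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
One-round model & Colors needed & Colors that suffice\\
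\midrule
deterministic, large $n$ & $\Omega(\Delta^2)$ \cite{HKMS16}
 & $O(\Delta^2\log n)$ \cite{Lin92}\\
quantum, one-way, cycles & $5$ \cite{GL26} & $2\cdot10^4$ \cite{FLS26}\\
quantum, $n\le\Delta^\Delta$ & $\Omega(\Delta\log n/\log^4\Delta)$, \textbf{new}
 & $O(\Delta\log n)$, classical\\
quantum, $n\ge\Delta^\Delta$ & $\Omega(\Delta^2/\log^3\Delta)$, \textbf{new}
 & $O(\Delta\log n)$, classical\\
\bottomrule
\end{tabular}
\medskip
\caption{Coloring in one round. Quantum algorithms are correct w.h.p.}
\label{tab}
\end{table}

\subsection{Open Questions}

The main question is whether $O(\Delta)$ colors require a number of quantum
rounds that grows with $\Delta$. We cannot exclude two rounds. We also do not
know whether $\operatorname{poly}(\Delta)$ colors suffice in one quantum round
for all $n$.

\section{Technical Overview}

We fix one node and feed it messages until no color is left for it. Each
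message that we feed could have come from an honest neighbor, after
conditioning on an event that is not too rare. So the algorithm must still
behave correctly, which is a contradiction.

\paragraph{Live colors.}
Suppose that messages have been supplied on some of the ports. Average the
measurement operator for color $a$ over honest messages on the other ports. We
call $a$ \emph{live} on the subspace where this average exceeds a tiny
threshold. The projectors of different colors need not commute, so we never
measure them. We only track the sum $\Phi$ of their expectations. Initially
$\Phi\le q$. The node must output something, so $\Phi$ cannot become small.

\paragraph{Blocking (Section~\ref{sec:block}).}
Join two copies of the node by an edge and condition on $a$ being live in both.
After the exchange, $a$ cannot be live in both. So the message that a node
sends when $a$ is live for it kills $a$ in another such node with probability
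about $1/2$. This replaces the orientation that the classical proofs assign to
each pair of identifiers and each color \cite{HKMS16}. We deduce that a block
of new ports lowers the weight of $a$ by a constant factor, provided that its
messages together dominate this conditional message.

\paragraph{Probing (Section~\ref{sec:probe}).}
There are more colors than ports, so we cannot spend a port on each color.
Instead we measure outgoing messages and try to guess live colors. This is a
state discrimination problem, and semidefinite duality gives two cases. Either
a guess is worth making, and we put the guessed color on a short list. Or the
conditional messages of all unlisted colors are dominated by a mixture of the
honest message and \emph{one} other state. In both cases we know what to feed
to the node.

Each stage of probing and blocking lowers $\Phi$ by a constant factor, so
$O(\log q)$ stages are enough. Only about $q/\Delta$ of the messages are
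unusual, up to logarithms. This gives a failure probability of roughly
$\exp(-q/\Delta)$.

\paragraph{Two rounds (Section~\ref{sec:injective}).}
With two rounds, a node can get its messages back, and we can no longer measure
them. For Theorem~\ref{thm:injective}, the nodes use this to evaluate the graph
polynomial on points where it has no zeros. They then interpolate locally.

\section{Preliminaries}

\paragraph{Mathematical Notation.}
We write $[k]=\{1,\dots,k\}$. For Hermitian $X$ and $Y$, we write $X\le Y$ if
$Y-X$ is positive semidefinite. The spectral projectors of $X$ are written
$[X\ge\tau]$ and $[X<\tau]$. A \emph{state} is an operator $\nu\ge0$ of trace
one. Registers have finite but arbitrary dimension. Identity factors are
omitted.

\subsection{Standard Facts}

\begin{enumerate}[(F1)]
\item For Hermitian $H_1,\dots,H_q$, semidefinite duality gives
\[
\max\Bigl\{\sum_a\Tr(E_aH_a):E_a\ge0,\ \sum_aE_a\le\One\Bigr\}
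=\min\{\Tr W:W\ge0,\ W\ge H_a\text{ for all }a\}.
\]
This is the duality behind optimal state discrimination
\cite{YKL75}, \cite[Section~3.1]{Wat18}.
\item If $0\le X\le Y$, then $X(\One+X)^{-1}\le Y(\One+Y)^{-1}$.
\item If $Z$ is binomial with mean at most $t$, then
$\Pr[Z\ge6t]\le2^{-6t}$ \cite[Theorem~4.4]{MU05}.
\end{enumerate}

\subsection{One-Round Algorithms}

A node initially knows $n$, $\Delta$, its degree, its identifier and its input.
Its incident edges are numbered by ports. In a one-round algorithm, it prepares
a state on a memory register and one message register per port, and sends the
messages. It then measures its memory together with the messages it received.
By enlarging the memory, we may assume that the state is pure and the
measurement is projective.

\begin{definition}
A \emph{normal form} with $\Delta$ ports and $q$ colors consists of
\begin{itemize}
\item a pure state $\psi$ on $\rM\otimes\rR_1\otimes\dots\otimes\rR_\Delta$, and
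\item a projective measurement $(\Pi_1,\dots,\Pi_q,\Pi_\bot)$ on
$\rM\otimes\rI_1\otimes\dots\otimes\rI_\Delta$, where $\rI_i\cong\rR_i$.
\end{itemize}
\end{definition}

The register $\rR_i$ is sent through port $i$, and $\rI_i$ is received there.
The outcome $\bot$ means that the node aborts. Let $\rho_i$ be the reduced state
of $\psi$ on $\rR_i$. For $U\subseteq[\Delta]$, write
$\rI_U=\bigotimes_{i\in U}\rI_i$, and define $\rR_U$ and $\rho_U$ likewise. Let
\[
F_a^U=\Tr_{\rI_{[\Delta]\setminus U}}\bigl(\Pi_a\,\rho_{[\Delta]\setminus U}\bigr).
\]
This is an operator on $\rM\otimes\rI_U$ with $0\le F_a^U\le\One$. For
$U\subseteq V$ and any $\omega$ on $\rM\otimes\rI_U$,
\begin{equation}\label{eq:average}
\Tr\bigl(F_a^V(\omega\otimes\rho_{V\setminus U})\bigr)=\Tr(F_a^U\omega).
\end{equation}

\begin{definition}\label{def:error}
Fix a port $i$. Two nodes each prepare $\psi$ and exchange their registers
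$\rR_i$. On every other port $j$, each receives an independent copy of
$\rho_j$. Let $\varepsilon_i$ be the probability that both output the same
color in $[q]$. The \emph{error} of the normal form is
$\varepsilon=\max_i\varepsilon_i$.

The normal form \emph{rarely aborts} if
$\Tr(\Pi_\bot(\omega\otimes\nu_1\otimes\dots\otimes\nu_\Delta))\le1/16$ for all
states $\omega$ on $\rM$ and all states $\nu_i\le240q\,\rho_i$.
\end{definition}

Aborts are needed only for the last sentence of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}

Our main technical result bounds the error on a single edge.

\begin{theorem}\label{thm:error}
There is a constant $C_0$ such that the following holds whenever
$\Delta\ge C_0$ and $\Delta\le q\le\Delta^2/(C_0\ln^3\Delta)$. Every normal form
with $\Delta$ ports and $q$ colors that rarely aborts has error
\[
\varepsilon\ge\exp\bigl(-C_0\,(q/\Delta)\ln^4\Delta\bigr).
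\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the integer part of the claimed bound, and suppose that an algorithm
uses at most $q$ colors. It can color a clique on $\Delta+1$ nodes, so
$q>\Delta$. If $c$ is small enough, it follows that $\Delta$ is larger than any
given constant and that $n\ge\Delta^8$. In particular, $q$ is in the range of
Theorem~\ref{thm:error}.

We turn the algorithm of a node of degree $\Delta$ into a normal form. The node
draws a uniform identifier and a uniform input color from $[\Delta^4]$. It runs
the algorithm and appends its input color to every message. It aborts if one of
the input colors it receives equals its own. Under $\rho_i$ the appended color
is uniform, so under $\nu_i\le240q\rho_i$ each value has probability at most
$240q/\Delta^4$. The abort probability is thus at most
$240q/\Delta^3\le1/16$.

Fix a port $i$. Take two adjacent nodes, and give them and all their neighbors
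degree $\Delta$. Number the ports so that each edge at the two nodes has the
same port at both ends, with port $i$ on the edge between them. Extend this to
an $n$-node tree. If the $2\Delta$ nodes named above draw their labels
independently, the two central nodes perform the experiment of
Definition~\ref{def:error}.

Two of these $2\Delta$ identifiers coincide with probability at most
$2\Delta^2/n$. If they are distinct and neither central node aborts, the labels
extend to a legal instance. On it, the central edge is monochromatic with
probability at most $1/n$. Hence
$\varepsilon\le(1+2\Delta^2)/n\le n^{-1/2}$. But Theorem~\ref{thm:error} gives
$\varepsilon\ge n^{-cC_0}$, a contradiction for $c<1/(2C_0)$.
\end{proof}

\section{A Lower Bound on the Error (Theorem~\ref{thm:error})}

We first fix the parameters and state two lemmas. We then derive the theorem,
and prove the lemmas in Sections~\ref{sec:probe} and~\ref{sec:block}.

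\paragraph{Parameters.}
There are at most $S$ stages, and each uses at most $2m$ ports, where
\[
S=\lceil10\ln(4q)\rceil,\qquad m=\lfloor\Delta/(2S)\rfloor .
\]
The following numbers control the lists and the unusual messages:
\[
C=10^4,\quad k=240Cq/m,\quad \ell=2Sk,\quad t=2C\ell,\quad \mu=t/m,\quad K=240q.
\]
The following control the thresholds:
\[
L=K^{6t},\qquad\zeta=2^{-6t},\qquad\Gamma=Lq^{10},\qquad
\tau_s=\frac{\Gamma^{2(s-S)}}{8q}\quad(0\le s\le S).
\]
We have $S=\Theta(\ln\Delta)$ and $t=\Theta(S^2q/\Delta)$. So, if $C_0$ is large
enough, then $q$ is large and
\[
\mu\le1/2,\qquad S\zeta\le q^{-10},\qquad
8S\ln\Gamma\le C_0(q/\Delta)\ln^4\Delta .
\]
We may therefore assume, for a contradiction, that
$\varepsilon\le\Gamma^{-8S}$. This implies
\begin{equation}\label{eq:tiny}
L^{2S}\varepsilon/\tau_0^2\le64q^2\,\Gamma^{-2S}\le q^{-10}.
\end{equation}

\paragraph{Environments.}
An operator $\nu\ge0$ on $\rI_V$ is \emph{$(L',\zeta')$-tame} if
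$\nu=\nu'+\nu''$ with $0\le\nu'\le L'\rho_V$, $\nu''\ge0$ and
$\Tr\nu''\le\zeta'$.

\begin{definition}
An \emph{$s$-environment} consists of a set $U$ of \emph{attached} ports, a
disjoint set $D$ of \emph{free} ports, and a finite set of \emph{branches}.
Each branch $h$ carries an operator $\omega_h=\psi_h\otimes\nu_h$, such that:
\begin{enumerate}[(E1)]
\item $\psi_h\ge0$ acts on $\rM\otimes\rR_D$, and $\sum_h\psi_h$ is at most the
reduced state of $\psi$ on $\rM\otimes\rR_D$;
\item $\nu_h=\bigotimes_{i\in U}\nu_{h,i}$ for states $\nu_{h,i}\le K\rho_i$ on
$\rI_i$, and $\nu_h$ is $(L^s,s\zeta)$-tame.
\end{enumerate}
Its \emph{mass} is $\sum_h\Tr\omega_h$.
\end{definition}

Given an $s$-environment, let $P_a=[F_a^U\ge\tau_s]$. For a set $\cH$ of
branches, the \emph{weight} of color $a$ is
\[
p_a(\cH)=\sum_{h\in\cH}\Tr(P_a\omega_h).
\]
For $i\in D$, let $A_{a,i}(\cH)$ be the reduced operator of
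$\sum_{h\in\cH}P_a\omega_hP_a$ on $\rR_i$. We also regard it as an operator on
$\rI_i$. Its trace is $p_a(\cH)$. Since $P_a$ acts on registers that are traced
out, (E1) gives
\begin{equation}\label{eq:A}
A_{a,i}(\cH)\le\rho_i .
\end{equation}
The \emph{potential} $\Phi$ is the sum of the weights of all colors, with $\cH$
the set of all branches.

\begin{lemma}[Probing]\label{lem:probe}
Suppose that an $s$-environment has potential $\Phi\ge1/4$. Then there is an
$s$-environment with the same attached ports and potential at most $\Phi$,
which loses fewer than $m$ free ports and at most $1/(2S)$ of mass, and has the
following property. There are lists $\Lambda_h\subseteq[q]$ with
$|\Lambda_h|\le\ell$, and states $\theta_i\le K\rho_i$, such that for every
color $a$ and free port $i$,
\[
A_{a,i}(\{h:a\notin\Lambda_h\})\le2\Phi\Bigl(\frac{\rho_i}{k}+\frac{\theta_i}{m}\Bigr).
\]
\end{lemma}

\begin{lemma}[Blocking]\label{lem:block}
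Take an $s$-environment with $s<S$ and a set $B$ of $m$ free ports. For each
branch $h$ and each $i\in B$, let $\theta_{h,i}\le K\rho_i$ be a state. Trace out
$\rR_B$, and attach the ports $i\in B$ with the states
\[
\nu_{h,i}=(1-\mu)\rho_i+\mu\,\theta_{h,i}.
\]
The result is an $(s+1)$-environment of the same mass. Fix a color $a$ and a set
$\cH$ of branches, and let $p$ and $p'$ be the old and the new value of
$p_a(\cH)$.
\begin{enumerate}[(a)]
\item We have $\sqrt{p'}\le\sqrt p+2q^{-5}$.
\item If $p\ge1/K$ and $m\,\nu_{h,i}\ge C\,A_{a,i}(\cH)/p$ for all $h\in\cH$ and
$i\in B$, then $p'\le5p/6$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Start from the $0$-environment in which all ports are free and a single branch
carries $\psi$. It has mass $1$ and potential at most $q$. While $\Phi>1/4$, we
perform the following stage.

Apply Lemma~\ref{lem:probe}, and choose a set $B$ of $m$ free ports. For each
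color $a$, let $\cH_a^+$ be the set of branches with $a\in\Lambda_h$, and let
$\cH_a^-$ be its complement. Put $p_0=\Phi/(60q)$, so that $p_0\ge1/K$. Define
\[
\sigma_{a,i}=
\begin{cases}
A_{a,i}(\cH_a^+)/p_a(\cH_a^+)&\text{if }p_a(\cH_a^+)\ge p_0,\\
\rho_i&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:A}, this is a state with $\sigma_{a,i}\le K\rho_i$. Apply
Lemma~\ref{lem:block} with the states
\[
\theta_{h,i}=\frac12\theta_i+\frac1{2\ell}\sum_{a\in\Lambda_h}\sigma_{a,i}
+\frac12\Bigl(1-\frac{|\Lambda_h|}{\ell}\Bigr)\rho_i .
\]
Since $\mu\le1/2$ and $m\mu=t=2C\ell\ge k$, we have
\begin{equation}\label{eq:dominate}
m\,\nu_{h,i}\ge\frac m2\rho_i+\frac k2\theta_i+C\sum_{a\in\Lambda_h}\sigma_{a,i}.
\end{equation}

We check that part (b) applies to each set $\cH_a^\pm$ in which $a$ has weight
$p\ge p_0$. For $\cH_a^+$, this is immediate from \eqref{eq:dominate}. For
$\cH_a^-$, Lemma~\ref{lem:probe} and the choice of $k$ give
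\[
\frac{C\,A_{a,i}(\cH_a^-)}{p}\le120Cq\Bigl(\frac{\rho_i}{k}+\frac{\theta_i}{m}\Bigr)
=\frac m2\rho_i+\frac k2\theta_i .
\]
At most $2q$ of the sets have weight below $p_0$. By part (a), each of them has
new weight at most $2p_0$. So the new potential is at most
$\frac56\Phi+4qp_0=0.9\,\Phi$.

As $0.9^Sq\le1/4$, we reach $\Phi\le1/4$ after some $s\le S$ stages. We do not
run out of free ports, because $2mS\le\Delta$. The final mass is at least
$1/2$. Since the normal form rarely aborts, (E2) gives
\[
\sum_a\sum_h\Tr(F_a^U\omega_h)\ge\frac{15}{16}\cdot\frac12=\frac{15}{32}.
\]
But $F_a^U\le P_a+\tau_s\One$, so the same sum is at most
$\Phi+q\tau_S\le3/8$. This is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:probe}}\label{sec:probe}

Put $\gamma=\Phi/k$ and $\delta=\Phi/m$. Start with empty lists. At any point of
the process, write $A_{a,i}$ for $A_{a,i}(\{h:a\notin\Lambda_h\})$, and let
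\[
\Psi=\sum_ap_a(\{h:a\notin\Lambda_h\}),\qquad
N=\sum_h|\Lambda_h|\Tr\omega_h .
\]
Initially $\Psi=\Phi$ and $N=0$.

Suppose that for some free port $i$ there are operators $E_a\ge0$ on $\rR_i$
with $\sum_aE_a\le\One$ and
\begin{equation}\label{eq:gain}
\sum_a\Tr\bigl(E_a(A_{a,i}-\gamma\rho_i)\bigr)>\delta .
\end{equation}
Then we measure $\rR_i$ with $(E_1,\dots,E_q,E_0)$, where
$E_0=\One-\sum_aE_a$, and remove $i$ from the free ports. That is, we split each
branch $h$ into branches $(h,b)$ with
$\psi_{(h,b)}=\Tr_{\rR_i}(E_b\psi_h)$ and the same $\nu_h$. If $b\neq0$, we add
$b$ to the list. This preserves (E1), (E2), the mass and the potential.

The step lowers $\Psi$ by $\sum_a\Tr(E_aA_{a,i})$. By (E1), it raises $N$ by at
most $\sum_a\Tr(E_a\rho_i)$. So by \eqref{eq:gain}, it lowers $\Psi+\gamma N$ by
more than $\delta$. This quantity starts at $\Phi$ and is never negative. Hence
we make fewer than $\Phi/\delta=m$ steps, and at the end $N\le\Phi/\gamma=k$.

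When no step is possible, (F1) gives for each free port $i$ an operator
$W\ge0$ with $\Tr W\le\delta$ and $A_{a,i}\le\gamma\rho_i+W$ for all $a$. It
remains to replace $W$ by an operator that is dominated by a multiple of
$\rho_i$. By \eqref{eq:A}, we may compress everything to the support of
$\rho_i$. Put
\[
X_a=\rho_i^{-1/2}A_{a,i}\,\rho_i^{-1/2},\qquad Y=\rho_i^{-1/2}W\rho_i^{-1/2}.
\]
Then $X_a\le\One$ and $X_a\le\gamma\One+Y$. Let $f(x)=2x/(1+x)$. We have
$x\le f(x)$ on $[0,1]$, and $f(\gamma+y)\le2\gamma+f(y)$ for $y\ge0$. With
(F2), this gives
\[
X_a\le f(X_a)\le f(\gamma\One+Y)\le2\gamma\One+f(Y).
\]
So $A_{a,i}\le2\gamma\rho_i+W'$, where $W'=\rho_i^{1/2}f(Y)\rho_i^{1/2}$. This
operator satisfies $W'\le2\rho_i$ and $\Tr W'\le2\Tr W\le2\delta$. The state
\[
\theta_i=\frac{W'+(2\delta-\Tr W')\rho_i}{2\delta}
\]
therefore satisfies $A_{a,i}\le2\gamma\rho_i+2\delta\theta_i$, which is the
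required inequality. Also $\theta_i\le(1+1/\delta)\rho_i\le K\rho_i$, because
$\delta\ge1/(4q)$.

Finally, discard the branches with $|\Lambda_h|>\ell$. Their mass is at most
$N/\ell\le1/(2S)$. Discarding them can only decrease the potential and the
operators $A_{a,i}$. \qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:block}

Let $B'\subseteq B$, and expand the product
$\bigotimes_{i\in B'}\nu_{h,i}$ as a convex combination of products of the
states $\rho_i$ and $\theta_{h,i}$. A term with at most $6t$ factors
$\theta_{h,i}$ is at most $L\rho_{B'}$. By (F3), the other terms have total
coefficient at most $\zeta$. So
\begin{equation}\label{eq:tame}
\textstyle\bigotimes_{i\in B'}\nu_{h,i}\ \text{ is $(L,\zeta)$-tame for every }B'\subseteq B .
\end{equation}
The product of an $(L^s,s\zeta)$-tame state and an $(L,\zeta)$-tame state is
$(L^{s+1},(s+1)\zeta)$-tame. Hence we get an $(s+1)$-environment, and its mass
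is unchanged.

Fix $a$ and $\cH$, and drop $a$ from the notation. Let $U$ be the old set of
attached ports. Put $\tau^*=\Gamma\tau_s$, so that $\tau_{s+1}=\Gamma\tau^*$, and
define
\[
P=[F^U\ge\tau_s],\qquad Q_i=[F^{U\cup\{i\}}<\tau^*]\quad(i\in B),\qquad
P'=[F^{U\cup B}\ge\tau_{s+1}].
\]
Thus $Q_i$ is the event that the message on port $i$ kills the color. We need
two lemmas. The first says that a dead color stays dead if we raise the
threshold.

\begin{lemma}\label{lem:dead}
Let $V\subseteq V'$ and $\tau,\tau'>0$. Let $\omega\ge0$ on $\rM\otimes\rI_V$ be
supported on the range of $[F^V<\tau]$. Let $\nu$ be an $(L',\zeta')$-tame
operator on $\rI_{V'\setminus V}$. Then
\[
\Tr\bigl([F^{V'}\ge\tau'](\omega\otimes\nu)\bigr)\le(L'\tau/\tau'+\zeta')\Tr\omega .
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu'+\nu''$ as in the definition of tameness. The part $\nu''$
contributes at most $\zeta'\Tr\omega$. For $\nu'$, use
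$[F^{V'}\ge\tau']\le F^{V'}/\tau'$ and \eqref{eq:average}. It contributes at
most $(L'/\tau')\Tr(F^V\omega)\le(L'\tau/\tau')\Tr\omega$.
\end{proof}

The second lemma is the only place where we use that the error is small.

\begin{lemma}\label{lem:two}
Suppose that $p\ge1/K$. Let $i\in B$, let $\sigma_i=A_{a,i}(\cH)/p$, and let
$\bar\omega$ be the reduced operator of $\sum_{h\in\cH}\omega_h$ on
$\rM\otimes\rI_U$. Then
\[
\Tr\bigl(Q_i(P\bar\omega P\otimes\sigma_i)\bigr)\ge0.49\,p .
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the reduced operator of $\sum_{h\in\cH}\omega_h$ on
$\rM\otimes\rI_U\otimes\rR_i$. Give one copy of $\omega$ to each of two nodes
$u$ and $v$, and let the register $\rR_i$ of each serve as the register $\rI_i$
of the other. Let $\phi$ be a purification of $\omega\otimes\omega$. Put
$G=\One-Q_i$. Superscripts indicate the node at which an operator acts.
Operators of $u$ commute with operators of $v$.

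By (E1) and (E2), we can write $\omega=\omega'+\omega''$ with
$\omega',\omega''\ge0$ and $\Tr\omega''\le S\zeta$, where $\omega'$ is at most
$L^S$ times the tensor product of $\rho_U$ and the reduced state of $\psi$. We
also have $G\le F^{U\cup\{i\}}/\tau^*$. So Definition~\ref{def:error} and
\eqref{eq:tiny} give
\[
\norm{G^uG^v\phi}^2\le L^{2S}\varepsilon/(\tau^*)^2+2S\zeta\le3q^{-10}.
\]

The message that $v$ receives is in tensor product with the other registers of
$v$, and its reduced operator is at most $\rho_i$. By Lemma~\ref{lem:dead},
$\norm{G^v(\One-P^v)\phi}^2\le1/\Gamma\le q^{-10}$. The same holds for $u$.

Let $\chi=P^uP^v\phi$, so that $\norm\chi^2=p^2$. We have the identity
\[
G^uG^v\chi=G^uG^v\phi-G^vG^u(\One-P^u)\phi-G^uP^uG^v(\One-P^v)\phi .
\]
It follows that $\norm{G^uG^v\chi}\le4q^{-5}$. The projectors $Q_i^u$ and
$Q_i^v$ commute, so $\One\le Q_i^u+Q_i^v+G^uG^v$. By the symmetry between $u$
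and $v$,
\[
p^2\le2\norm{Q_i^v\chi}^2+16q^{-10}.
\]
In $\chi$, the message that $v$ receives has reduced operator $p\sigma_i$.
Therefore $\norm{Q_i^v\chi}^2=p\Tr(Q_i(P\bar\omega P\otimes\sigma_i))$. The
claim follows, since $16q^{-10}\le0.02\,p^2$.
\end{proof}

We return to Lemma~\ref{lem:block}. For $h\in\cH$, let $\phi_h$ purify the
reduced operator of $\omega_h$ on $\rM\otimes\rI_U$. Let
$\phi=\bigoplus_{h\in\cH}\phi_h$ and $x=P\phi$. All operators below act
separately on each summand. Let $J$ be the isometry that, in summand $h$,
appends a purification of $\nu_{h,i}$ for each $i\in B$. Then
\[
p=\norm x^2,\qquad p'=\norm{P'J\phi}^2 .
\]
Apply Lemma~\ref{lem:dead} in each summand, once with $V=U$ and once with
$V=U\cup\{i\}$. By \eqref{eq:tame} and $L/\Gamma=q^{-10}$, we get
\begin{equation}\label{eq:small}
\norm{P'J(\phi-x)}\le2q^{-5},\qquad
\norm{P'Q_iJy}\le2q^{-5}\norm y\quad\text{for all $y$ and all }i\in B.
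\end{equation}
The first inequality proves part (a).

For part (b), put $\kappa_i=J^\dagger Q_iJ$ and $\kappa=\sum_{i\in B}\kappa_i$.
In each summand these operators act on $\rM\otimes\rI_U$. We think of $\kappa$
as the expected number of ports that kill the color. Split
\[
x=x_\lo+x_\hi,\qquad x_\lo=[\kappa<100]\,x,\qquad x_\hi=[\kappa\ge100]\,x .
\]

\paragraph{Most of $x_\hi$ is killed.}
This is an operator form of Chebyshev's inequality. For $i\ne j$, the registers
$\rI_i$ and $\rI_j$ are in a product state, so
$J^\dagger Q_iQ_jJ=\kappa_i\kappa_j$. Hence, for every $y$, the vectors
$(Q_iJ-J\kappa_i)y$ are pairwise orthogonal. The squared norm of the $i$th is
$\langle y,(\kappa_i-\kappa_i^2)y\rangle\le\langle y,\kappa_iy\rangle$. Now
\[
J\kappa y=\sum_{i\in B}Q_iJy-\sum_{i\in B}(Q_iJ-J\kappa_i)y .
\]
With \eqref{eq:small}, this gives
$\norm{P'J\kappa y}\le2mq^{-5}\norm y+\langle y,\kappa y\rangle^{1/2}$.

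Choose $y$ in the range of $[\kappa\ge100]$ with $\kappa y=x_\hi$. Then
$\norm y\le\sqrt p/100$ and $\langle y,\kappa y\rangle\le p/100$. As $m\le q$,
\begin{equation}\label{eq:hi}
\norm{P'Jx_\hi}\le(0.1+q^{-4})\sqrt p .
\end{equation}

\paragraph{The vector $x_\lo$ is short.}
For a state $\sigma$ on $\rI_i$, write $y\otimes\sigma$ for $y$ with a
purification of $\sigma$ appended. In each summand,
$\norm{Q_i(y\otimes\sigma)}^2$ is a positive linear function of $\sigma$. The
hypothesis of (b) says that $\sigma_i\le(m/C)\,\nu_{h,i}$ for all $h\in\cH$.
Hence
\[
\sum_{i\in B}\norm{Q_i(x_\lo\otimes\sigma_i)}^2
\le\frac mC\langle x_\lo,\kappa x_\lo\rangle\le\frac{mp}{100}.
\]
So some $i\in B$ has $\norm{Q_i(x_\lo\otimes\sigma_i)}\le0.1\sqrt p$. By
Lemma~\ref{lem:two}, $\norm{Q_i(x\otimes\sigma_i)}\ge0.7\sqrt p$. The triangle
inequality gives $\norm{x_\hi}\ge0.6\sqrt p$. Since $x_\lo$ and $x_\hi$ are
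orthogonal, $\norm{x_\lo}\le0.8\sqrt p$.

\medskip
Together with \eqref{eq:small}, \eqref{eq:hi} and $p\ge1/K$, this yields
\[
\sqrt{p'}\le0.8\sqrt p+(0.1+q^{-4})\sqrt p+2q^{-5}\le0.91\sqrt p .
\]
Since $0.91^2<5/6$, part (b) follows. \qed

\section{Two Rounds Without Isometries (Theorem~\ref{thm:injective})}
\label{sec:injective}

We use the graph polynomial, a standard tool for list coloring \cite{AT92}. Let
$\mathrm{id}(v)$ be the identifier of node $v$, and put
\[
g(z)=\prod_{\substack{\{u,w\}\in E\\ \mathrm{id}(u)>\mathrm{id}(w)}}(z_u-z_w).
\]
This polynomial has degree at most $\Delta$ in each variable. It is nonzero
exactly at the points that are proper colorings. Node $v$ uses the interval
\[
Y_v=\{(\Delta+1)\,\mathrm{id}(v)+j:0\le j\le\Delta\}.
\]
These intervals are disjoint and are ordered like the identifiers. Each register
holds a value in $\{0,\dots,N-1\}$, where $N$ is larger than all their elements.

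\begin{enumerate}[(I)]
\item Node $v$ prepares $\sum_{y\in Y_v}\ket y^{\otimes(\deg v+1)}$. It keeps
one copy and sends one to each neighbor.
\item For each received register, it multiplies the basis vector with own value
$y$ and received value $y'$ by $y'-y$ if $y'>y$, and by $1$ otherwise. This map
is diagonal with nonzero entries, so it is injective.
\item In the second round, it returns every register to its sender. It then
subtracts its own value, modulo $N$, from each register that comes back.
\item For $y\in Y_v$, let $\lambda_{v,y}$ be the polynomial of degree at most
$\Delta$ that is $1$ at $y$ and $0$ on the rest of $Y_v$. The node applies the
map $\ket y\mapsto\sum_{b\in[\Delta+1]}\lambda_{v,y}(b)\ket b$ to its own
register, and then measures it.
\end{enumerate}

A polynomial of degree at most $\Delta$ is determined by its values on
$[\Delta+1]$. So the map in (IV) is injective on the span of the vectors
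$\ket y$ with $y\in Y_v$, and it extends to an invertible map on the register.

In step (II), each edge contributes its factor of $g$ exactly once, at the
endpoint with the smaller identifier. After step (III), all the copies hold $0$,
and the nodes' own registers hold $\sum_{y\in\prod_vY_v}g(y)\ket y$. By Lagrange
interpolation in each variable, step (IV) turns this vector into
\[
\sum_{b\in[\Delta+1]^V}g(b)\ket b .
\]
Its nonzero amplitudes are exactly at the proper $(\Delta+1)$-colorings. \qed

\end{document}
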